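\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Li}{$\mathsf{Lie}_\infty$}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\G}{\mathsf G}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title{The Exotic Big Bracket of Lie Bialgebroids:\\ Globalisation and Non-Formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In local coordinates, bi-oriented graphs deform the big bracket of Lie bialgebroids into an exotic \Li-structure $\theta$. K.~Morand showed that no gauge transformation made of such graphs removes this deformation. We construct $\theta$ from the curvature term of Kontsevich's formality map and globalise it to every vector bundle $E\to M$. We prove that its first higher bracket is non-trivial in the full Chevalley--Eilenberg complex if and only if $\dim M\geq2$ and $\operatorname{rank}E\geq2$. In this range no \Li-isomorphism of any kind relates $\theta$ to the big bracket, whereas one exists if $\dim M\leq1$. We also show, unconditionally, that $\theta$ becomes trivial on the two ``quasi'' deformation complexes, and that its formal Maurer--Cartan elements are in bijection with formal Lie bialgebroids.
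\end{abstract}

\section{Introduction}

Graph cocycles act on the deformation complexes of many geometric structures. For Poisson manifolds, oriented graphs produce the Kontsevich--Shoikhet deformation of the Schouten bracket \cite{Sh,Wor}. This deformation is non-trivial in the oriented graph complex, and yet it is isomorphic to the Schouten bracket in every finite dimension \cite{MW}. Non-triviality in a graph complex thus leaves open whether any given algebra is really deformed.

The present paper addresses this question for Lie bialgebroids. Let $E\to M$ be a vector bundle, and let $\fp$ be the graded Lie algebra of functions on $T^*[2]E[1]$ with the big bracket, shifted by~$2$. The vanishing ideals $\fa_1$ of $E[1]$ and $\fa_2$ of $E^*[1]$ control Lie-quasi and quasi-Lie bialgebroids, and $\fa=\fa_1\cap\fa_2$ controls Lie bialgebroids \cite{Ro}. K.~Morand \cite[Theorem~1.1]{Mo} used results of T.~Willwacher and M.~\v Zivkovi\'c \cite{Wor,Zi} to endow $\fa$ with an \emph{exotic} \Li-structure
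\[
\theta=\theta_2+\theta_6+\theta_{10}+\cdots,\qquad \theta_2=\{\cdot,\cdot\},
\]
and proposed it as an obstruction to the quantization problem of P.~Xu \cite{Xu}. The formulae of \cite{Mo} are local, and the non-triviality proved there is that of a class $[\Theta_3]$ in the bi-oriented graph complex. Our main result removes both restrictions and finds the exact range in which this class survives.

\begin{Theorem}[non-formality]\label{main}
Let $E$ be a vector bundle of rank $r$ over a manifold $M$ of dimension $m$. Then $\fa$ carries a \Li-structure $\theta=\theta_2+\theta_6+\cdots$, defined globally and independent of auxiliary choices up to isomorphism, which on each trivialising chart is isomorphic to that of \cite{Mo}. Moreover:
\begin{enumerate}\itemsep=0pt
\item The Chevalley--Eilenberg class of $\theta_6$ is non-zero if and only if $m\geq2$ and $r\geq2$.
\item If $m\geq2$ and $r\geq2$, then $(\fa,\theta)$ is not \Li-isomorphic to $(\fa,\{\cdot,\cdot\})$.
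\item If $m\leq1$ or $r=0$, then $(\fa,\theta)$ is \Li-isomorphic to $(\fa,\{\cdot,\cdot\})$.
\end{enumerate}
\end{Theorem}

Here cochains and isomorphisms consist of arbitrary multilinear maps. They need not be universal, local or continuous. Item~3 shows that the result of \cite{Mo} cannot by itself imply non-triviality on a given bundle. Items~2 and~3 decide formality for every $r\neq1$. For line bundles with $m\geq2$ we prove that $\theta_6$ can be removed, and we do not decide whether the later brackets can.

The construction also shows where the deformation disappears.

\begin{Theorem}[absence of obstruction]\label{second}
For every vector bundle $E\to M$:
\begin{enumerate}\itemsep=0pt
\item The structure $\theta$ extends to $\fa_1$ and $\fa_2$, and on each it is \Li-isomorphic to the big bracket.
\item There is a bijection between the Maurer--Cartan elements of $\theta$ and those of the big bracket in $\hbar\,\fa^1[[\hbar]]$. It is the identity modulo $\hbar^2$ and induces a bijection of gauge classes.
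\end{enumerate}
\end{Theorem}

Item~1 was expected in \cite[Section~4.4]{Mo}, subject to the Drinfeld--Kontsevich conjecture $H^1(\mathsf{fcGC}_2)=0$, which we do not use. Item~2 says that every Lie bialgebroid is the leading term of a formal ``quantizable Lie bialgebroid'' in the sense of \cite{Mo}.

Both theorems come from one description of $\theta$. We replace the intersection $\fa_1\cap\fa_2$ by a homotopy intersection $\fb$, which maps to polyvector fields on $M$. Up to homotopy, $\fa$ is the locus in $\fb$ where the polyvector field has no function component. We show that $(\fa,\theta)$ is the locus where its \emph{Kontsevich quantization} has none. The closest precedent is due to V.~Dolgushev, D.~Tamarkin and B.~Tsygan \cite[Section~6]{DTT}. They showed that deleting the functions from a Hochschild complex can destroy its formality, by comparing Poisson vector fields with derivations of the Moyal algebra. We detect $\theta_6$ by the same mechanism, through the cocycle of J.~Vey \cite{Ve}.

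\medskip\noindent\textbf{Organisation of this paper.}
Section~\ref{sec:geom} introduces $\fb$ and its map to polyvector fields. Section~\ref{sec:graphs} collects the facts on graphs that we need. Section~\ref{sec:models} constructs $\theta$ and proves the two theorems. Two explicit computations are left to the appendices.

\medskip\noindent\textbf{Conventions.}
We work over $\R$ with smooth manifolds. A \emph{generic element} of a graded space $\fg$ is an element $a$ of degree $1$ in $\mathfrak m\otimes\fg$, with $\mathfrak m$ an arbitrary nilpotent graded commutative algebra. A graded skew-symmetric map $\phi_n$ is encoded by $\phi_n(a)=\phi_n(a,\dots,a)/n!$. The derivative of a series $\phi=\sum\phi_n$ is defined by $\phi(a+\epsilon b)=\phi(a)+\epsilon\,\phi'_a(b)$, with $\epsilon^2=0$. A \Li-structure $l$, a morphism $\Phi$ and the Chevalley--Eilenberg differential $\delta$ of a graded Lie algebra satisfy
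\[
l'_a(l(a))=0,\qquad \Phi'_a(l(a))=l(\Phi(a)),\qquad (\delta\phi)(a)=a\cdot\phi(a)-\phi'_a\big(\half[a,a]\big).
\]
For a dg Lie algebra, $l(a)=da+\half[a,a]$. A structure is \emph{minimal} if $l_1=0$, and is then \emph{formal} if it is isomorphic to $l_2$. We use homotopy transfer freely, as well as the fact that quasi-isomorphic minimal algebras are isomorphic \cite[Chapter~10]{LV}.

\section{Graded geometry}\label{sec:geom}

\subsection{Lie bialgebroids}

The graded manifold $T^*[2]E[1]$ has local coordinates $x^\mu,\xi^\alpha,\zeta_\alpha,p_\mu$ of degrees $0,1,1,2$, with
\[
\{f,g\}=\p_{x^\mu}f\,\p_{p_\mu}g-\p_{p_\mu}f\,\p_{x^\mu}g+(-1)^{|f|}\big(\p_{\xi^\alpha}f\,\p_{\zeta_\alpha}g+\p_{\zeta_\alpha}f\,\p_{\xi^\alpha}g\big).
\]
A function of degree $k$ has degree $k-2$ in $\fp$. Locally $\fa_1$ is the ideal $(p,\zeta)$ and $\fa_2$ is the ideal $(p,\xi)$. Hence $\fa_1+\fa_2$ is the kernel of the restriction $f\mapsto f|_M$, which is a map of $\fa$-modules. We have
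\[
\fp^{-2}=C^\infty(M),\qquad \fp^{-1}=\fa_1^{-1}\oplus\fa_2^{-1}=\Gamma(E)\oplus\Gamma(E^*),\qquad \fa^{<0}=0,
\]
and $\fa^0$ consists of the infinitesimal automorphisms of $E$. The \emph{symbol} $\sym X$ of $X\in\fp^0$ is the vector field $\{X,\cdot\}$ on $M$. A generic element of $\fa$ reads
\begin{equation}\label{generic}
a=v^\mu p_\mu+\lambda^\alpha_\beta\,\xi^\beta\zeta_\alpha+\rho^\mu_\alpha\,\xi^\alpha p_\mu+R^{\alpha\mu}\zeta_\alpha p_\mu+\half q^{\mu\nu}p_\mu p_\nu+\cdots,
\end{equation}
where $v,\lambda,q$ are odd, $\rho,R$ are even, and the omitted terms are at least cubic in $(\xi,\zeta,p)$.

The \emph{local model} is the trivial bundle of rank $r$ over $\R^m$. There we let $\fk\subset\fa^0$ be the span of $p_\mu$, $x^\mu p_\nu$ and $\xi^\alpha\zeta_\beta$. A multilinear operator is called \emph{basic} if it is polydifferential, is equivariant under affine changes of $x$ and constant changes of frame, and vanishes when one argument lies in $\fk$. The differential $\delta$ preserves basic cochains.

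\subsection{Paths of Hamiltonians}

Consider the dg Lie algebra
\[
\fb=\big\{h(t)+dt\,k(t)\in\R[t,dt]\otimes\fp\ \big|\ h(0)\in\fa_1,\ h(1)\in\fa_2\big\},\qquad d=dt\,\p_t,
\]
which contains $\fa$ as the constant paths. Put $C_1(h+dt\,k)=\int_0^1k|_M\,dt$. An element $dt\,k$ is exact precisely when $C_1$ vanishes on it. Therefore
\begin{equation}\label{Hb}
H(\fb)=\fa\oplus C^\infty(M)\,dt,
\end{equation}
with the second summand in degree $-1$.

We write polyvector fields on $\R^m$ as functions of $\bar x^\mu$ and of odd variables $\eta_\mu$. For generic $\Pi$, the Schouten bracket is $\half[\Pi,\Pi]=-\p_{\bar x^\mu}\Pi\,\p_{\eta_\mu}\Pi$. The next statement is an explicit form of the AKSZ construction on an interval with Lagrangian boundary conditions \cite{AKSZ,Ca}.

\begin{Proposition}\label{propF}
In the local model there is a \Li-morphism $F$ from $\fb$ to the Schouten algebra such that:
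\begin{enumerate}\itemsep=0pt
\item $F_1(b)=\int_0^1K|_M\,dt$, where $K=k+\eta_\mu\p_{p_\mu}h$ for generic $b=h+dt\,k$.
\item For $n\geq2$, $F_n$ is basic. It is a sum over trees with vertices $K(t_1),\dots,K(t_n)$ and edges $\p_x\otimes\p_p$ or $\p_\xi\otimes\p_\zeta$, restricted to $M$ and integrated over the $t_i$ with weights independent of $m$ and $r$.
\item For $a$ as in \eqref{generic}, $F_n(a)$ is an $n$-vector field, $F_1(a)=-v$ and $F_2(a)=\half\rho_\alpha\wedge R^\alpha$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Treat $\bar x$ and $\eta$ as parameters, and consider
\[
S=\int_0^1\big(K+y_\mu(x^\mu-\bar x^\mu)+p_\mu\dot x^\mu-\zeta_\alpha\dot\xi^\alpha\big)\,dt.
\]
Its variables are constants $y_\mu$ of degree $2$ and a path from $E[1]$ to $E^*[1]$, so that $p(0)=p(1)=0$, $\zeta(0)=0$ and $\xi(1)=0$. The variation of $S$ has no boundary term, and the critical points are given by
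\[
\dot x=-\p_pK,\qquad \dot p=\p_xK+y,\qquad \dot\xi=\p_\zeta K,\qquad \dot\zeta=\p_\xi K,\qquad \int_0^1x\,dt=\bar x.
\]
If the derivatives of $K$ are regarded as given polynomials in $t$, this system has a unique solution, with $y$ fixed by $p(1)=0$. Since $K$ has nilpotent coefficients, iteration from the constant path $\bar x$ yields a unique critical point. Let $F(b)$ be the critical value. The iteration gives its linear term and its expansion in trees, and equivariance is clear.

The derivative of a critical value with respect to a parameter is the corresponding partial derivative of $S$. Thus, with all integrals taken along the critical path,
\[
\p_{\bar x^\mu}F=-y_\mu,\qquad \p_{\eta_\mu}F=\int_0^1\p_{p_\mu}h\,dt,\qquad F'_b(l(b))=-\int_0^1\big(\p_th+\{K,h\}\big)\,dt.
\]
The last formula uses $l(b)=\half\{h,h\}+dt\,(\p_th+\{k,h\})$ and $\half\eta_\mu\p_{p_\mu}\{h,h\}=\{\eta_\mu\p_{p_\mu}h,h\}$. Its sign comes from moving the odd parameter $\epsilon$ past $dt$ and $\eta$. Along the critical path,
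\[
\frac{dh}{dt}=\p_th+\{K,h\}+y_\mu\p_{p_\mu}h,
\]
and $h$ vanishes at both ends by the definition of $\fb$. Integration gives $F'_b(l(b))=-\p_{\bar x^\mu}F\,\p_{\eta_\mu}F$, so $F$ is a morphism.

If $u$ is generic in $\fk$, then $\p_pu$ is an affine function of $x$. By the constraint, adding $u$ to $b$ only adds the constant $F_1(u)$ to the critical value. Hence $F_n$ is basic for $n\geq2$.

For $b=a$, the function $K$ is linear in $\eta$ and independent of $t$, so $F_n(a)$ is an $n$-vector field. To first order, $p=0$, $\xi=(t-1)\p_\zeta K|_M$ and $\zeta=t\,\p_\xi K|_M$. Now $2F_2(a)$ is the quadratic part of $\int K\,dt$. The variation of $x$ has mean zero and does not contribute, which leaves $\p_{\xi^\alpha}K\,\p_{\zeta_\alpha}K|_M=\rho_\alpha\wedge R^\alpha$.
\end{proof}

\section{Graph complexes}\label{sec:graphs}

\subsection{Sourced graphs}

We use the connected bi-directed graphs of \cite{Mo} in dimension $d=3$. Such a graph has two kinds of edges, which apply $\p_{x^\mu}\otimes\p_{p_\mu}$ or $\p_{\xi^\alpha}\otimes\p_{\zeta_\alpha}$ to the functions placed at their ends, after which all functions are multiplied. A graph of loop order $g$ is an operator of degree $-2g$ on $\fp$, and loop orders add under composition. None of the graphs constructed below has an edge from a vertex to itself.

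A \emph{black source} is a vertex carrying neither $\p_p$ nor $\p_\zeta$. A \emph{red source} is a vertex carrying neither $\p_p$ nor $\p_\xi$. Let $\G_1$ and $\G_2$ be the complexes of graphs with a black and with a red source, respectively. Graphs in $\G_i$ preserve $\fa_i$. We call a graph \emph{reduced} if all its vertices are at least bivalent and none is bivalent with derivative $\p_x\p_p$ or $\p_\xi\p_\zeta$. Reduced graphs are basic operators on $\fp$.

\begin{Lemma}\label{detect}
Let $\phi$ be a combination of graphs with $n\geq2$ labelled vertices, viewed as an operator $\fa^{\otimes n}\to\fp$ for all $m$ and $r$ at once.
\begin{enumerate}\itemsep=0pt
\item The operator determines $\phi$. It takes values in $\fa_1$, in $\fa_2$ or in $\fa_1+\fa_2$ if and only if each graph of $\phi$ has, respectively, a black source, a red source or a source of some colour.
\item If $\phi$ is basic, its graphs are reduced. If $\phi|_M$ is basic, its graphs without sources are reduced.
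\end{enumerate}
\end{Lemma}

\begin{proof}
The conditions on sources are clearly sufficient. Let $\Gamma$ occur in $\phi$. Give its edges distinct indices, and let $f_i$ be the product of the coordinates differentiated at vertex $i$. Let $g_i$ be either $1$ or a \emph{spare} coordinate, that is, one whose index is used nowhere else. Then $g_1\cdots g_n$ occurs in $\phi(f_1g_1,\dots,f_ng_n)$ with non-zero coefficient, since only $\Gamma$ contributes to it.

We arrange that $f_ig_i\in\fa$ by taking for $g_i$ a spare $p$ in general, a spare $\xi$ if $\Gamma$ has no black source, a spare $\zeta$ if it has no red source, and $1$ if it has no source. In the last three cases $g_1\cdots g_n$ lies outside the monomial ideal $\fa_1$, $\fa_2$ or $\fa_1+\fa_2$. This proves item~1.

If $\Gamma$ fails to be reduced at $i$, then $f_i$ has one of the types $p$, $xp$, $\xi\zeta$, $x$, $\xi$, $\zeta$, and we can choose $g_i$ with $f_ig_i\in\fk$. If $i$ is not a source, only the first three types occur and $g_i=1$ will do. This proves item~2.
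\end{proof}

\subsection{Cohomology}

\begin{Theorem}[{\cite[Theorem~1.1]{Zi}, see also \cite[Section~3.2]{Mo}}]\label{thmZ}
The inclusion of the connected bi-oriented graph complex in $\G_1\cap\G_2$ is a quasi-isomorphism. Its first cohomology is one-dimensional, spanned by the class $[\Theta_3]$ of loop order $2$.
\end{Theorem}

The structure of \cite{Mo} is given by a bi-oriented Maurer--Cartan element with components in even loop orders. Its components of orders $0$ and $2$ are the big bracket and $\Theta_3$. We use Theorem~\ref{thmZ} only to identify our structure with this one.

\subsection{The curvature of the formality map}

Let $\mathcal U$ be Kontsevich's formality morphism for $\R^m$ \cite{Ko}. Write $c_n(\Pi)$ for the component of $\mathcal U_n(\Pi)$ which is a function, and $D_n(\Pi)$ for the component which is a differential operator in one argument. In particular $c_1(\Pi)$ is the function component of $\Pi$.

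\begin{Lemma}\label{lemK}
\begin{enumerate}\itemsep=0pt
\item $c_n$ is a sum over connected graphs with $n$ vertices and $2n-2$ edges. For $n\geq2$ it vanishes when one argument is an affine vector field.
\item $c_n=D_n=0$ for even $n$.
\item On a bivector $\pi$ and vector fields $v,w$, the map $c_3$ is a non-zero constant times $\pi^{\mu\nu}\,\p_\mu\p_\kappa v^\sigma\,\p_\nu\p_\sigma w^\kappa$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The weight form of a disconnected graph is annihilated by the real translation of one component, so it vanishes. Vanishing on linear vector fields is property P5 of \cite[Section~7]{Ko}, and translation invariance extends it to affine ones.

For a graph with $j\in\{0,1\}$ ground vertices, the reflection $z\mapsto-\bar z$ multiplies the orientation of the configuration space by $(-1)^{n-1+j}$ and the weight form by $(-1)^{2n-2+j}$. This gives item~2.

By item~1, the value of $c_3(\pi,v,w)$ at a point is unchanged if we subtract from $v$ and $w$ their affine parts at that point. Then only graphs in which each of $v,w$ receives two of the four edges contribute. The only such graph is the wheel with centre $\pi$ and two spokes pointing outward, whose weight is $1/24$ \cite[Proposition~1.1]{VdB}, \cite{Wmod}.
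\end{proof}

Fix a real number $s\neq0$, and put $c=\sum s^jc_{2j+1}$, $D=\sum s^jD_{2j+1}$ and
\[
C=c\circ F.
\]
The linear term of $C$ is the map $C_1$ above. The Hochschild differential has no component with values in functions. So the function component of the morphism equation for $\mathcal U$ is $c'_\Pi(\half[\Pi,\Pi])=\pm D(\Pi)c(\Pi)$, first for $s=1$ and then, by homogeneity, for all $s$. Hence
\begin{equation}\label{ideal}
C'_b(l(b))=\pm D(F(b))\,C(b).
\end{equation}

By Proposition~\ref{propF} and Lemma~\ref{lemK}, the series $C$ is basic. Substitution of $F$ turns each edge $\p_{\bar x}\otimes\p_\eta$ of $c$ into an edge $\p_x\otimes\p_p$. Thus $C$ is given by connected graphs of even loop order, restricted to $M$ and integrated over the $t_i$. For generic $a\in\fa$, counting the variables $\eta$ shows that $c_1(F(a))=0$ and that $c_n(F(a))$ has order $2n-2$ in $a$. It follows that
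\begin{equation}\label{omega}
C(a)=c_0\,s\,\omega(a)+O(a^8),\qquad \omega(a)=\rho_\alpha^\mu R^{\alpha\nu}\,\p_\mu\p_\kappa v^\sigma\,\p_\nu\p_\sigma v^\kappa,
\end{equation}
for a universal constant $c_0\neq0$.

\section{Universal models}\label{sec:models}

\subsection{The exotic structure}

By \eqref{ideal}, the equation $C=0$ is compatible with the \Li-structure of $\fb$. We build a minimal model of its zero locus by the usual induction on the arity, taking care to stay within graph operators.

\begin{Proposition}\label{construct}
There are a \Li-structure $\theta=\theta_2+\theta_6+\theta_{10}+\cdots$, given by graphs in $\G_1\cap\G_2$, and a morphism $I=I_1+I_4+I_5+\cdots\colon(\fa,\theta)\to\fb$, given by graphs with coefficients in $\R[t,dt]$, such that $\theta_2$ is the big bracket, $I_1$ is the inclusion and $C\circ I=0$. All other components consist of reduced graphs of positive even loop order. Moreover, there are basic graph cochains $\gamma$ and $\vartheta_i\in\G_i$, linear in $s$, with
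\begin{equation}\label{zigzag}
\gamma|_M=c_0\,s\,\omega,\qquad \delta\gamma=\vartheta_1+\vartheta_2,\qquad \theta_6=\delta\vartheta_1.
\end{equation}
\end{Proposition}

\begin{proof}
We work for all $m$ and $r$ at once. Put
\[
e(a)=l(I(a))-I'_a(\theta(a)),\qquad o(a)=C(I(a)).
\]
For $\theta=\theta_2$ and $I=I_1$ we have $e=0$ and $o=O(a^4)$. Suppose that $n\geq4$, and that the terms of arity less than $n$ have been chosen so that $e$ and $o$ are $O(a^n)$.

The term $e_n$ is a $\fb$-valued graph operator. By Lemma~\ref{detect}, $o_n=\gamma_n|_M$ for a unique combination $\gamma_n$ of graphs without sources. All these graphs have even loop order. For generic $u\in\fk$,
\[
I(a+u)=I(a)+u,\qquad \theta(a+u)=\theta(a)+\{u,a\}+\half\{u,u\},\qquad I'_a(\{u,a\})=\{u,I(a)\}.
\]
Hence $e(a+u)=e(a)$ and $o(a+u)=o(a)$, so $e_n$ and $\gamma_n$ consist of reduced graphs.

Differentiating $e$ and $o$ along $\theta$, and using \eqref{ideal}, we get
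\begin{align*}
I'_a\big(\theta'_a(\theta(a))\big)&=-l'_{I(a)}(e(a))-e'_a(\theta(a)),\\
C'_{I(a)}(e(a))&=\pm D(F(I(a)))\,o(a)-o'_a(\theta(a)).
\end{align*}
By the first identity, $\theta'_a(\theta(a))$ is $O(a^n)$ and its term of order $n$ is $de_n$. The former contains no $dt$ and the latter is a multiple of $dt$, so both vanish. The second identity gives $C_1(e_n)=0$.

Write $e_n=e^0+dt\,e^1(t)$. Since $de_n=0$, the term $e^0$ is constant in $t$, and so takes values in $\fa$. Since $C_1(e_n)=0$, the integral of $e^1$ takes values in $\fa_1+\fa_2$. By Lemma~\ref{detect},
\[
e^0\in\G_1\cap\G_2,\qquad \int_0^1e^1\,dt=w_1+w_2,\qquad w_i\in\G_i,
\]
where $w_1$ collects the graphs with a black source. Define
\[
\theta_n=e^0,\qquad I_n=w_1-\int_0^te^1(t')\,dt'-dt\,\gamma_n.
\]
The end values of $I_n$ are $w_1$ and $-w_2$, so $I_n$ takes values in $\fb$. We have $dI_n+e_n=\theta_n$ and $C_1(I_n)+o_n=0$, which completes the inductive step. In the limit $e=o=0$, and the first identity gives the \Li-relations for $\theta$.

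By degree, a graph of loop order $g$ in $\theta_n$ has $n=2g+2$, and one in $\gamma_n$ has $n=2g$. This gives the stated arities, as well as $\gamma_5=0$. Put $\gamma=\gamma_4$. The first steps of the induction give
\[
I_4=-dt\,\gamma,\qquad e_5=dt\,\delta\gamma=dt\,(\vartheta_1+\vartheta_2),\qquad I_5=\vartheta_1-t\,\delta\gamma,\qquad e_6=\delta\vartheta_1.
\]
Together with \eqref{omega}, this is \eqref{zigzag}.
\end{proof}

By Lemma~\ref{detect}, the \Li-relations for $\theta$ and the morphism equation for $I$ are identities between graphs. They therefore hold for arguments in $\fp$. In particular $\theta$ is a \Li-structure on $\fa_1$ and $\fa_2$, and the end values of $I$ are \Li-isomorphisms
\begin{equation}\label{ends}
I|_{t=0}\colon(\fa_1,\theta)\to(\fa_1,\{\cdot,\cdot\}),\qquad I|_{t=1}\colon(\fa_2,\theta)\to(\fa_2,\{\cdot,\cdot\}).
\end{equation}

\subsection{Globalisation}

We follow the method of \cite[Section~7]{Ko} and \cite{Do}, which was applied to graph operators in \cite{Jo}. Let $\fg$ be one of $\fa$, $\fa_1$, $\fa_2$. Choose connections on $TM$ and $E$. The exponential map and radial parallel transport attach a formal trivialising chart to each point equipped with frames. Let $\Omega\fg$ be the forms on $M$ with values in the associated bundle whose fibre is the local model of $\fg$ with formal power series coefficients. Define $\Omega\fb$ by polynomial paths, as before.

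Taylor expansion is a morphism of dg Lie algebras $j\colon\fg\to(\Omega\fg,\nabla)$, where $\nabla$ is the canonical flat connection on jets. In a local frame,
\[
\nabla=d_M+\{B,\cdot\},\qquad d_MB+\half\{B,B\}=0,
\]
for a $1$-form $B$ with values in the formal version of $\fa^0$. A change of frame conjugates $B$ and adds a $\fk$-valued form. Fedosov's iteration completes $j$ to a contraction of $\Omega\fg$ onto $\fg$. Its maps are local and preserve the degree in $\fp$, and its homotopy lowers the form degree by one.

Call a structure $l$ on the local model \emph{admissible} if it is the dg Lie structure plus basic brackets of arities $6,10,14,\dots$. Call a morphism $\Phi$ \emph{admissible} if it is the inclusion plus basic terms of arities at least $4$. Put
\[
l^B(a)=d_M(B+a)+l(B+a),\qquad \Phi^B(a)=\Phi(B+a)-B.
\]
These series are independent of the frame because the higher terms are basic. They have no constant term, because the higher terms evaluated on $B$ alone would have fibre degree at most $-3$. So they define \Li-structures and morphisms on the spaces of forms.

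\begin{Proposition}\label{global}
An admissible structure $l$ on the local model of $\fg$ induces a structure $l_2+l_6+l_{10}+\cdots$ on the global $\fg$, quasi-isomorphic to $(\Omega\fg,l^B)$, with $l_2$ the big bracket. Its isomorphism class is independent of the connections. It is given by the local formulae on any chart where the connections are trivial. If $l_6=0$ in the local model, then $l_6=0$ globally.
\end{Proposition}

\begin{proof}
Transfer $l^B$ along the contraction. The perturbation $l^B_1-\nabla$ raises the form degree by at least $5$, so all sums are finite. Each use of the local bracket $l_{4k+2}$ lowers the degree in $\fp$ by $4k$, while $B$ and the contraction preserve it. A transferred $n$-ary bracket has degree $2-n$, so it involves only terms with $\sum4k=n-2$. This proves the claims on the arities, on $l_2$ and on $l_6$.

Where the connections are trivial, $B$ is $\fk$-valued. There $j$ is a strict morphism for the local formulae, and its image is killed by the homotopy. So the transfer returns those formulae.

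A path of connections gives a flat $B$ on $M\times[0,1]$. Restriction to either end is a strict morphism and a quasi-isomorphism for $\nabla$. Filtering by form degree shows that it is also one for $l^B_1$.
\end{proof}

We keep the name $\theta$ for the global structure. The transfer also provides a quasi-isomorphism $J\colon(\fg,\theta)\to(\Omega\fg,\theta^B)$, whose linear term is $j$ plus terms that lower the degree in $\fp$.

\subsection{Non-formality}

We first recall a standard criterion, cf.\ \cite{Ma}. It shows in particular that the vanishing of $[\theta_6]$ does not depend on the connections.

\begin{Lemma}\label{criterion}
The cocycle $\theta_6$ is exact if and only if $\theta$ is isomorphic to a minimal structure $l$ with $l_3=\dots=l_6=0$.
\end{Lemma}

\begin{proof}
If $\theta_6=\delta\phi$, transport $\theta$ by $\mathrm{id}+\phi$. Conversely, let $\Phi$ be an isomorphism onto such an $l$. We may assume $\Phi_1=\mathrm{id}$. If its first non-zero higher term $\Phi_k$ has $k\leq4$, then $\delta\Phi_k=0$, so $\exp(-\Phi_k)$ is a \Li-automorphism of the big bracket. Composing with it removes $\Phi_k$ and changes $l$ only in arities above $6$. After at most three such steps, the morphism equation in arity $6$ reads $\theta_6=\delta\Phi_5$.
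\end{proof}

\begin{Proposition}\label{nonexact}
If $m\geq2$ and $r\geq2$, then $\theta_6$ is not the coboundary of any multilinear cochain of $\fa$ with values in $\fa$.
\end{Proposition}

\begin{proof}
Choose a trivialising chart $\R^m$, and connections that are trivial near its origin. Take the compactly supported vector fields $Y_1,Y_2$ and functions $f_i,g_i$ of Lemma~\ref{cycle}, extended by zero to $M$. Regard $Y_1,Y_2$ as functions linear in $p$, and put
\[
H_\xi=\xi^1Y_1+\xi^2Y_2,\qquad H_\zeta=\zeta_1Y_2-\zeta_2Y_1,\qquad H=H_\xi+H_\zeta.
\]
Since $Y_1$ and $Y_2$ commute, all brackets among $H_\xi$ and $H_\zeta$ vanish. For a function $f$, the element $\hat f=\{H_\xi,\{H_\zeta,f\}\}\in\fa^0$ therefore commutes with both. Up to a fixed sign, its symbol is the Hamiltonian vector field of $f$ for the bracket $[f,g]=Y_1f\,Y_2g-Y_2f\,Y_1g$. Hence $\{\hat f,\hat g\}=\pm\widehat{[f,g]}$ and $\sum_i\{\hat f_i,\hat g_i\}=0$.

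For a $\fp$-valued cochain $\phi$ of arity $n$, write $\langle\phi\rangle=\sum_i\phi(H,\dots,H,\hat f_i,\hat g_i)$. The relations above give
\begin{equation}\label{eval}
\langle\delta\phi\rangle=\pm(n-1)\{H,\langle\phi\rangle\}+\sum_i\big(\{\hat f_i,X_i\}+\{\hat g_i,X'_i\}\big)
\end{equation}
for some $X_i,X'_i\in\fp$. The functions $f_i,g_i$ have zero $2$-jet at the origin. Thus, in $\hat f_i$ and $\hat g_i$, the coefficients of $p$ have zero $1$-jet there, and the coefficients of $\xi\zeta$ vanish there. So if the last sum in \eqref{eval} has degree $-1$, it vanishes at the origin, and if it has degree $0$, its symbol does.

Suppose that $\theta_6=\delta\phi$, with $\phi$ of arity $5$ and degree $-4$ and with values in $\fa$. Then $\langle\phi\rangle\in\fa^{-1}=0$, so $\sym\langle\theta_6\rangle$ vanishes at the origin.

We now compute this symbol from \eqref{zigzag}, which holds near the origin. The element $w=\langle\gamma\rangle$ has degree $-2$, so it is a function. Near the origin, substituting Hamiltonian vector fields in \eqref{omega} shows that $w$ is a non-zero multiple of $\sum_iP(f_i,g_i)$, with $P$ the Vey cocycle \eqref{vey}. By Lemma~\ref{cycle}, it is a non-zero multiple of $x^1$. Applying \eqref{eval} to $\gamma$ gives, at the origin,
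\[
\langle\vartheta_1\rangle+\langle\vartheta_2\rangle=\pm3\{H,w\},\qquad\text{and hence}\qquad \langle\vartheta_1\rangle=\pm3\{H_\zeta,w\},
\]
because $\fp^{-1}=\fa_1^{-1}\oplus\fa_2^{-1}$. For $X\in\fp^{-1}$, the symbol of $\{H,X\}$ at a point depends only on the value of $X$ there. Applying \eqref{eval} to $\vartheta_1$ therefore gives
\[
\sym\langle\theta_6\rangle(0)=\pm12\,\sym\hat w\,(0)\neq0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Twisting \eqref{ends} by $B$ gives isomorphisms from $(\Omega\fa_i,\theta^B)$ to the dg Lie algebras $\Omega\fa_i$. So $(\fa_i,\theta)$ and $(\fa_i,\{\cdot,\cdot\})$ are quasi-isomorphic. Both are minimal, which proves item~1.

For item~2, choose a quasi-isomorphism from the dg Lie algebra $\Omega\fb$ to a minimal model $\fn$, inducing the identity on cohomology. By \eqref{Hb}, $\fn^{\geq0}=\fa$. Composing with $I^B\circ J$ and with $j$ gives morphisms
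\[
(\fa,\theta)\longrightarrow\fn\longleftarrow(\fa,\{\cdot,\cdot\}).
\]
Both have the inclusion as linear term. Indeed, the linear term of $I^B\circ J$ differs from $j$ by terms that lower the degree in $\fp$. These are exact, since the differential of $\Omega\fb$ preserves that degree and its cohomology in total degree $n\geq0$ has degree $n$ in $\fp$.

Let $\Phi$ be either morphism, and extend scalars to $\hbar\,\R[\tau,d\tau][[\hbar]]$. Elements of total degree $1$ or $2$ involve only $\fn^{\geq0}$. By successive approximation in $\hbar$, the map $\Phi$ is bijective in degree $1$, and $\Phi'_a$ is bijective in degree $2$. The morphism equation then shows that $a$ is a Maurer--Cartan element if and only if $\Phi(a)$ is. Applied to constant elements, this gives a bijection of Maurer--Cartan elements which is the identity modulo $\hbar^2$. Applied to all elements, it gives a bijection of homotopies, and hence of gauge classes.
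\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first fix $s$. By Proposition~\ref{nonexact} in the local model, the graph cocycle $\theta_6$ is not exact in $\G_1\cap\G_2$. It is linear in $s$, so by Theorem~\ref{thmZ} we can choose $s\neq0$ with $[\theta_6]=[\Theta_3]$. Suppose that $\theta$ and the Maurer--Cartan element of \cite{Mo} agree below an even loop order $g\geq2$. Their difference in order $g$ is a cocycle of degree $1$. It is exact, by the choice of $s$ if $g=2$ and by Theorem~\ref{thmZ} otherwise. A gauge transformation of loop order $g$ in $\G_1\cap\G_2$ removes it. These transformations have increasing arity, so their product identifies the two structures on the local model of $\fa$. Proposition~\ref{global} now gives the first assertion.

Proposition~\ref{nonexact} and Lemma~\ref{criterion} give item~2 and the ``if'' part of item~1.

We turn to item~3. If $r=0$, then $\fa=\fa_1$ and Theorem~\ref{second} applies. If $m\leq1$, the connections are flat and the one on $TM$ is torsion-free. So $M$ is covered by charts in which they are trivial, and by equivariance the local formulae for $\theta$, $I$ and $C$ hold globally. For generic $a\in\fa$, the polyvector field $F(a)$ is a vector field. Counting edges shows that only $c_2$ could be non-zero on it, and $c_2=0$. Hence $C(a)=0$.

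Transport the structure of $\fb$ by the change of coordinates $\Psi(b)=b+dt\,(C(b)-C_1(b))$, which satisfies $C_1\circ\Psi=C$. By \eqref{ideal}, $\ker C_1$ is a \Li-subalgebra for the transported structure, and by \eqref{Hb} its cohomology is $\fa$. Both
\[
\Psi\circ I\colon(\fa,\theta)\to\ker C_1\qquad\text{and}\qquad\Psi|_{\fa}\colon(\fa,\{\cdot,\cdot\})\to\ker C_1
\]
are then quasi-isomorphisms. This proves item~3, and by Lemma~\ref{criterion} also $[\theta_6]=0$ in these cases.

It remains to show that $[\theta_6]=0$ for $r=1$. By Lemma~\ref{line}, there is a basic function-valued cochain $\phi$ on the local model such that $\gamma-\delta\phi$ vanishes on $M$, where $\phi$ is regarded as $\fp$-valued. Let $\psi_2$ be the component of $\gamma-\delta\phi$ in $\fa_2^{-1}$, and let $\psi_1$ be the remainder. Since $\fp^{\geq0}=\fa$ in rank one, $\psi_1$ takes values in $\fa_1$. By \eqref{zigzag},
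\[
\chi=\vartheta_1-\delta\psi_1=\delta\psi_2-\vartheta_2
\]
is basic, takes values in $\fa$ and satisfies $\delta\chi=\theta_6$. Thus $\mathrm{id}+\chi$ is an admissible isomorphism from $\theta$ to an admissible structure with $l_6=0$. Proposition~\ref{global} and Lemma~\ref{criterion} conclude the proof.
\end{proof}

\subsection{Application to quantization}

The argument proposed in \cite[Section~4.4]{Mo} against universal quantizations has two premises. The first is that quantum groupoids are controlled by $(\fa,\theta)$. The second is that $\theta$ is not isomorphic to the big bracket. Theorem~\ref{main} establishes the second for all $m,r\geq2$, and we make no claim about the first. Theorem~\ref{second} shows, however, that any quantization of the formal Maurer--Cartan elements of $\theta$ would quantize every Lie bialgebroid. The reason is visible in \eqref{Hb}: both structures map to one algebra, whose only additional cohomology lies in degree $-1$ and so does not enter the Maurer--Cartan equation.

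\appendix

\section{A compactly supported cycle}

Write $x=x^1$, $y=x^2$ and $[f,g]=f_xg_y-f_yg_x$. The Vey cocycle is
\begin{equation}\label{vey}
P(f,g)=f_{xxx}g_{yyy}-3f_{xxy}g_{xyy}+3f_{xyy}g_{xxy}-f_{yyy}g_{xxx}.
\end{equation}

\begin{Lemma}\label{cycle}
For $m\geq2$ there are commuting compactly supported vector fields $Y_1,Y_2$ on $\R^m$ which equal $\p_x,\p_y$ on a neighbourhood $N$ of the origin. There are finitely many $f_i,g_i\in C_c^\infty(N)$, with zero $2$-jet at the origin, such that $\sum_i[f_i,g_i]=0$ everywhere and $\sum_iP(f_i,g_i)=1152\,x$ near the origin.
\end{Lemma}

\begin{proof}
It suffices to treat $m=2$, and then to multiply all fields and functions by suitable bump functions of $x^3,\dots,x^m$.

Take a radial diffeomorphism from the open unit disc to $\R^2$ which is the identity near $0$ and sends the radius $\varrho$ to $e^{1/(1-\varrho)}$ near $\varrho=1$. The pull-backs of $\p_x$ and $\p_y$ commute and are flat along the unit circle. Extend them by zero.

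Next, consider the pairs $(5x^4,y^3)$ and $(-12x^3y,xy^2)$. We have
\[
[x^4,y^3]=12x^3y^2,\quad [x^3y,xy^2]=5x^3y^2,\quad P(x^4,y^3)=144x,\quad P(x^3y,xy^2)=-36x.
\]
So the brackets of the two pairs sum to $0$, and the values of $P$ sum to $1152x$. Multiply the four functions by a radial bump function equal to $1$ near $0$. The sum of the brackets becomes a function of integral zero, compactly supported in an open annulus $N'\subset N$. Since integration identifies $H^2_c(N')$ with $\R$, this function is $u_x+w_y$ for some $u,w\in C_c^\infty(N')$. Choose $\beta\in C_c^\infty(N')$ equal to $1$ near their supports, and add the pairs $(-u,\beta y)$ and $(-\beta x,w)$.
\end{proof}

\section{A primitive in rank one}

\begin{Lemma}\label{line}
For $r=1$, the cocycle $\omega$ is the coboundary of a basic $C^\infty(M)$-valued cochain.
\end{Lemma}

\begin{proof}
Let $Q$ be the derivation of the coefficients of \eqref{generic} defined by $Qa=-\half\{a,a\}$. With $L_v$ the Lie derivative,
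\begin{gather*}
Qv=v^\mu\p_\mu v,\qquad Q\lambda=L_v\lambda,\qquad Qq=L_vq+\rho\otimes R+R\otimes\rho,\\
Q\rho=L_v\rho+\lambda\rho,\qquad QR=L_vR-\lambda R.
\end{gather*}
Give $\rho$ charge $1$, $R$ charge $-1$, and $v,\lambda,q$ charge $0$. On tensor-valued expressions of charge $n$, put $\delta=Q-L_v-n\lambda$. This is a derivation commuting with contractions, and on scalars of charge zero it is the Chevalley--Eilenberg differential. Set
\[
A^\sigma_{\mu\kappa}=\p_\mu\p_\kappa v^\sigma,\qquad T_\mu=A^\kappa_{\mu\kappa},\qquad \ell_\mu=\p_\mu\lambda,\qquad U^\sigma_\kappa=\p_\kappa\rho^\sigma,\qquad V^\sigma_\kappa=\p_\kappa R^\sigma,
\]
and $A_\rho=\rho^\mu A_\mu$, $A_R=R^\mu A_\mu$, so that $\omega=\tr(A_\rho A_R)$. Differentiating the formulae for $Q$ shows that $\delta$ kills $\rho,R,A,\ell$, and that
\[
\delta U=-A_\rho+\rho\otimes\ell,\qquad \delta V=-A_R-R\otimes\ell,\qquad \delta q=\rho\otimes R+R\otimes\rho.
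\]
Since $A$ and $\ell$ are odd and $A_\rho R=A_R\rho$, we obtain
\begin{align*}
\delta\big(\ell(UR)-\tr(UA_R)\big)&=\omega-\ell(\rho)\ell(R),\\
\delta\big(q^{\mu\nu}T_\mu\ell_\nu+\tr(U)\,\ell(R)+\tr(V)\,\ell(\rho)\big)&=2\,\ell(\rho)\ell(R).
\end{align*}
The first primitive plus half the second is a primitive of $\omega$. It is basic, because it depends on $v$ and $\lambda$ only through $A$ and $\ell$.
\end{proof}

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{AKSZ} Alexandrov M., Kontsevich M., Schwarz A., Zaboronsky O., The geometry of the master equation and topological quantum field theory, \emph{Internat. J. Modern Phys. A} \textbf{12} (1997), 1405--1429.
\bibitem{Ca} Calaque D., Lagrangian structures on mapping stacks and semi-classical TFTs, \emph{Contemp. Math.} \textbf{643} (2015), 1--23.
\bibitem{Do} Dolgushev V., Covariant and equivariant formality theorems, \emph{Adv. Math.} \textbf{191} (2005), 147--177.
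\bibitem{DTT} Dolgushev V., Tamarkin D., Tsygan B., Formality theorems for Hochschild complexes and their applications, \emph{Lett. Math. Phys.} \textbf{90} (2009), 103--136, arXiv:0901.0069.
\bibitem{Jo} Jost C., Globalizing $L_\infty$-automorphisms of the Schouten algebra of polyvector fields, \emph{Differential Geom. Appl.} \textbf{31} (2013), 239--247.
\bibitem{Ko} Kontsevich M., Deformation quantization of Poisson manifolds, \emph{Lett. Math. Phys.} \textbf{66} (2003), 157--216.
\bibitem{LV} Loday J.-L., Vallette B., \emph{Algebraic operads}, Springer, Heidelberg, 2012.
\bibitem{Ma} Manetti M., On some formality criteria for DG-Lie algebras, \emph{J. Algebra} \textbf{438} (2015), 90--118.
\bibitem{MW} Merkulov S., Willwacher T., An explicit two step quantization of Poisson structures and Lie bialgebras, \emph{Comm. Math. Phys.} \textbf{364} (2018), 505--578.
\bibitem{Mo} Morand K., A note on multi-oriented graph complexes and deformation quantization of Lie bialgebroids, \emph{SIGMA} \textbf{18} (2022), 020, arXiv:2102.07593.
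\bibitem{Ro} Roytenberg D., Quasi-Lie bialgebroids and twisted Poisson manifolds, \emph{Lett. Math. Phys.} \textbf{61} (2002), 123--137.
\bibitem{Sh} Shoikhet B., An $L_\infty$ algebra structure on polyvector fields, \emph{Selecta Math. (N.S.)} \textbf{24} (2018), 1691--1728, arXiv:0805.3363.
\bibitem{VdB} Van den Bergh M., The Kontsevich weight of a wheel with spokes pointing outward, \emph{Algebr. Represent. Theory} \textbf{12} (2009), 443--479, arXiv:0710.2411.
\bibitem{Ve} Vey J., D\'eformation du crochet de Poisson sur une vari\'et\'e symplectique, \emph{Comment. Math. Helv.} \textbf{50} (1975), 421--454.
\bibitem{Wmod} Willwacher T., A counterexample to the quantizability of modules, \emph{Lett. Math. Phys.} \textbf{81} (2007), 265--280, arXiv:0706.0970.
\bibitem{Wor} Willwacher T., The oriented graph complexes, \emph{Comm. Math. Phys.} \textbf{334} (2015), 1649--1666.
\bibitem{Xu} Xu P., Quantum groupoids, \emph{Comm. Math. Phys.} \textbf{216} (2001), 539--581, arXiv:math/9905192.
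\bibitem{Zi} \v Zivkovi\'c M., Multi-directed graph complexes and quasi-isomorphisms between them II: sourced graphs, \emph{Int. Math. Res. Not.} (2021), 948--1004, arXiv:1712.01203.
\end{thebibliography}

\end{document}
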